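# Non-Archimedean balanced metrics on maximally degenerate K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved that non-Archimedean balanced metrics approximate the Calabi–Yau metric of a totally degenerate abelian variety, and asked which other Calabi–Yau varieties have this property. We show that it fails for every maximally degenerate K3 surface whose limiting Calabi–Yau metric is not flat. We also determine how much the balancing condition must be changed. If the Calabi–Yau measure is mixed into it with weight $\varepsilon_k$ at level $k$, then asymptotically balanced metrics can converge uniformly to the Calabi–Yau metric exactly when $k^2\varepsilon_k\to\infty$. The main tool is an inequality for Chow norms derived from Clifford's theorem on the essential skeleton.

## 1. Introduction

Let $(X,L)$ be a polarized K3 surface over $K:=\mathbb C((t))$ which comes from an algebraic family over a curve and is maximally degenerate. Its essential skeleton $\mathrm{Sk}\subset X^{\rm na}$ is a sphere carrying a Lebesgue probability measure $\mu$. By [BFJ15], there is a continuous plurisubharmonic (cpsh) metric $\phi^{\rm NACY}$ on $L$, unique up to a constant, whose normalized Monge–Ampère measure is $\mu$.

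Over $\mathbb C$, Ricci-flat metrics are limits of balanced metrics [Don01], which minimize the Chow norm [Zha96]. Building on [Zha96, Fan22], Goto [Got26] defined *NA balanced metrics* by the corresponding minimization over $K$. For totally degenerate abelian varieties, he constructed such metrics from theta functions and proved that they converge uniformly to $\phi^{\rm NACY}$. In [Got26, §3.3], he asked when NA balanced metrics exist, what characterizes their limits, and when they approximate $\phi^{\rm NACY}$. We study these questions for K3 surfaces.

By Blum–Liu [BL26] and Li [Li26], there is an open set $U\subset\mathrm{Sk}$ of full measure over which $\phi^{\rm NACY}$ is given by a smooth solution $\varphi$ of $\det D^2\varphi=\mathrm{const}$ (see §2.3).

**Definition.** A positive definite quadratic form on $\mathbb Z^2$ is *rectangular* if it is diagonal in some $\mathbb Z$-basis. We call $(X,L)$ *rectangular* if $D^2\varphi$ is a constant rectangular form on each component of $U$.

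**Theorem A** (= Proposition 2.2.1 and Theorem 4.2.2). *NA balanced metrics exist at every large level $k$. If $(X,L)$ is not rectangular, then there is $\delta>0$ such that*
$$\sup_{X^{\rm na}}|\phi_k-\phi^{\rm NACY}-c|\ge\delta$$
*for all large $k$, all NA balanced metrics $\phi_k$ at level $k$, and all $c\in\mathbb R$.*

*Remark.* The excluded case is very special. The form $D^2\varphi$ describes the collapsed limit of the Ricci-flat metrics [Li26], and this limit is the McLean metric on the base of an elliptic K3 surface [OO21]. It is flat on an open set only if the elliptic fibration is isotrivial.

Theorem A comes from a constraint on the possible limits.

**Theorem B** (= Theorem 4.2.2). *Suppose that a subsequence of NA balanced metrics converges uniformly to a metric $\phi$ whose Monge–Ampère measure is supported on $\mathrm{Sk}$. On every open set where $\phi$ is toric and smooth with positive Hessian, this Hessian is rectangular at every point.*

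To recover the Calabi–Yau metric, we balance with respect to $(1-\varepsilon)\mathrm{MA}(\phi)+\varepsilon\mu$ (Definition 2.2.2). The case $\varepsilon=0$ is Goto's, and $\varepsilon=1$ is the analogue of Donaldson's $\nu$-balanced condition [Don09].

**Theorem C** (= Theorems 5.2.2 and 4.2.2). *Let $\varepsilon_k\in[0,1]$.*

1. *If $k^2\varepsilon_k\to\infty$, then every asymptotically $(\varepsilon_k)$-balanced sequence converges to $\phi^{\rm NACY}$ in energy, and some such sequence converges uniformly.*
2. *If $(X,L)$ is not rectangular and some asymptotically $(\varepsilon_k)$-balanced sequence converges uniformly to $\phi^{\rm NACY}$, then $k^2\varepsilon_k\to\infty$.*

*Remark.* The closest earlier result on (1) is [BHJMM26], which treats $\nu$-balanced metrics on hypersurfaces by optimal transport. That paper leaves their relation to Chow norm minimizers open.

The obstruction is the constant $2$ in $h^0(kL)=k^2(L^2)/2+2$, which vanishes for abelian surfaces. For toric metrics, its effect can be computed from lattice triangulations, as in [KSZ92, Ono13]. The difficulty is that a minimizer need not be toric anywhere. A uniformly small change of metric may alter the Chow functional by $o(k^3)$, while the effect to be detected has size $k$. We show that a metric can be made toric on an open set at cost $o(k)$. The idea of combining Clifford's theorem with multiplicity estimates for filtrations goes back to the work of Mumford and Gieseker on curves [Mum77, Gie82].

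We do not settle the rectangular case or any case of dimension at least three. Nor do we determine whether NA balanced metrics converge at all.

**Structure of the paper.**

- §2 fixes the variational setting and proves existence.
- §3 proves the main inequality, Theorem 3.3.2.
- §4 proves Theorems A, B and C(2).
- §5 proves Theorem C(1).

**Notation and conventions.**

1. We normalize $|t|=e^{-1}$ and write $\overline R$ for the valuation ring of $\overline K$. Finite base changes are made freely, except in Proposition 2.2.1.
2. Line bundles and metrics are written additively.
3. The level $k$ is large. We put $D:=k^2(L^2)$ and $N:=h^0(kL)=D/2+2$.
4. Constants $C$ are independent of $k$ and of the lattices considered.

## 2. Preliminaries

### 2.1. Models and pluripotential theory

A *model* $\mathcal Y$ is a regular projective model of $X$ over some $\mathbb C[[t^{1/m}]]$ whose special fiber $\sum Y_v$ is reduced with simple normal crossings. We have
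$$K_{\mathcal Y}\sim A:=\sum a_vY_v,\qquad \min a_v=0.$$
The vertices with $a_v=0$ span a triangulation of $\mathrm{Sk}$. It is refined when we pass to a higher model.

For a cpsh metric $u$ on $kL$, we normalize $\mathrm{MA}(u)$ to have mass one. The energy $E$ is normalized by $E(u+c)=E(u)+c$ and $E(k\phi^{\rm NACY})=0$. It is increasing, and $E(u')-E(u)\le\int(u'-u)\,\mathrm{MA}(u)$. We use the following facts.

- **(P1)** In a fixed model trivialization, cpsh metrics on $kL$ and the functions $\log|s|$, for $0\neq s\in H^0(kL)$, are convex and $Ck$-Lipschitz on the faces of $\mathrm{Sk}$ [BFJ16].
- **(P2)** If $\mathrm{MA}(u)$ is supported on $\mathrm{Sk}$, then any such metric or function which is at most $u$ on $\mathrm{Sk}$ is at most $u$ everywhere [BFJ15, Lemma 8.4].
- **(P3)** The relative logarithmic volume of the unit balls of $ju'$ and $ju$ in $H^0(jkL)$ is $j^3\frac D2(E(u')-E(u))+o(j^3)$ [BE21, Theorem A].
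- **(P4)** Nefness of a model metric is local on $X^{\rm na}$ and is preserved by maxima [GM19].

Set
$$J(u):=\int(u-k\phi^{\rm NACY})\,d\mu-E(u)\ \ge 0.$$
Then $J(u)=kJ(u/k)$. Metrics $\phi_k$ on $L$ *converge in energy* to $\phi^{\rm NACY}$, modulo constants, if $J(\phi_k)\to0$.

### 2.2. Balanced lattices

A *lattice* $\Lambda$ is the $\overline R$-span of a basis of $H^0(X_{\overline K},kL)$. It defines the metric $u_\Lambda:=\max_{s\in\Lambda}\log|s|$. Its degree is determined, up to a constant depending on $k$, by $\deg g\Lambda=\deg\Lambda+\log|\det g|$. Put
$$\mathrm{Ch}(\Lambda):=NE(u_\Lambda)-\deg\Lambda .$$

Let $R_X(s_0,s_1,s_2)$ be the Chow form, and let $\|R_X\|_\Lambda$ be the largest absolute value of its coefficients in a basis of $\Lambda$. By [Zha96, Theorem 1.4] (see also [Fan22]),
$$3D\,E(u_\Lambda)=\log\|R_X\|_\Lambda+\mathrm{const}.\tag{2.1}$$
Thus, on each apartment of the building of norms, $\mathrm{Ch}$ is a maximum of finitely many rational affine functions, up to a constant. In particular it is convex.

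The *saturation* $\{s:\log|s|\le u_\Lambda\}$ is a lattice containing $\Lambda$ and having the same metric. The NA balanced metrics of [Got26] are therefore metrics $u_\Lambda/k$, defined over $K$, with $\Lambda$ minimizing $\mathrm{Ch}$.

**Proposition 2.2.1.** *NA balanced metrics exist at every large level.*

*Proof.* By [Don01], $(X,kL)$ is Chow stable for large $k$. Zhang's semistable reduction theorem gives a minimizing lattice over a finite extension $K'$; see [Got26, §§3.1, 3.3].

The minimizers in the building of $\mathrm{SL}_N$ over $K'$ form a closed convex Galois-invariant set. This set contains a fixed point, namely the circumcenter of an orbit. Since $K'/K$ is tame, the fixed point lies in the building over $K$ [Pra01]. By (2.1), an apartment over $K$ containing it also contains a rational minimizer. This is a norm over $K$ whose unit ball becomes a minimizing lattice after a finite base change. ∎

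**Definition 2.2.2.** For $\varepsilon\in[0,1]$, put
$$F_\varepsilon(\Lambda):=\mathrm{Ch}(\Lambda)+\varepsilon NJ(u_\Lambda)
=(1-\varepsilon)NE(u_\Lambda)+\varepsilon N\!\int(u_\Lambda-k\phi^{\rm NACY})\,d\mu-\deg\Lambda .$$
A sequence of lattices $\Lambda_k$, or of the metrics $u_{\Lambda_k}/k$, is *asymptotically $(\varepsilon_k)$-balanced* if
$$F_{\varepsilon_k}(\Lambda_k)\le\inf F_{\varepsilon_k}+o(k+k^3\varepsilon_k).$$

Exact minimizers satisfy this condition. The second expression shows that $F_\varepsilon$ is convex on the building, and that its value increases if $u_\Lambda$ is replaced by a larger cpsh metric.

### 2.3. Toric charts

Fix a model, with retraction $r$ onto its dual complex. An open two-dimensional face of $\mathrm{Sk}$ has coordinates $x_i=\log|z_i|$, $i=1,2$, and its preimage under $r$ is the corresponding domain in $(\mathbb G_m^2)^{\rm na}$. After trivializing $L$, sections are Laurent series $s=\sum a_p(s)z^p$, and
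$$\log|s|(y)\le\log|s|(x)=\max_p\big(\log|a_p(s)|+\langle p,x\rangle\big)\qquad\text{if } r(y)=x .$$

A metric $\phi$ is *toric* over a subset of the face if it equals $\varphi\circ r$ there, for some function $\varphi$. On such an open set, $\mathrm{MA}(\phi)$ is $2/(L^2)$ times the real Monge–Ampère measure of $\varphi$ [Vil21].

Suppose that $\phi,\phi'$ are toric over an open convex set and agree outside the preimage of a compact subset of it. Integrating the preceding formula along the segment between them gives
$$E(\phi)-E(\phi')=\frac2{(L^2)}\int(\varphi'^*-\varphi^*)\,dy,\tag{2.2}$$
where $*$ denotes the Legendre transform.

**Theorem 2.3.1** ([Li26], with [BL26, Theorem 1.3]). *The metric $\phi^{\rm NACY}$ is toric over an open subset $U\subset\mathrm{Sk}$ of full measure. One can choose $U$ so that $\varphi$ is smooth there, with $\det D^2\varphi$ a positive constant.*

In particular, $\varphi$ is real analytic on $U$.

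## 3. Clifford's theorem on the essential skeleton

### 3.1. Pieces of a hyperplane section

Let $\Lambda$ be a lattice, and let $\mathcal Y$ be a model on which it generates a line bundle $\mathcal M$. A general $s\in\Lambda$ cuts out a nodal curve $H$ in the special fiber. This curve is transverse to all strata and has arithmetic genus $N-1$.

**Definition 3.1.1.** A *piece* is a connected component of $H\cap\bigcup_{a_v=0}Y_v$. It *passes through* $v$ if it has a component in $Y_v$. A vertex $v$ of $\mathrm{Sk}$ is *big* if $\mathcal M^2\cdot Y_v>0$. An edge of $\mathrm{Sk}$ is *active* if $\mathcal M$ has positive degree on the corresponding double curve.

Each connected component of $H\cap Y_v$ is numerically proportional to $\mathcal M|_{Y_v}$. Hence a piece passing through one end of an active edge passes through the other. Exactly one piece passes through a big vertex.

**Lemma 3.1.2.** *Every piece $Z$ satisfies*
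$$1\le h^0(Z,\mathcal M)\le p_a(Z),\qquad h^0(Z,\mathcal M)\le\tfrac12\deg_Z\mathcal M+1 .$$

*Proof.* Let $q$ run over the nodes joining $Z$ to the rest of $H$. Let $a_q\ge1$ be the coefficient of $A$ on the other branch at $q$. Adjunction gives
$$\omega_Z\simeq\mathcal M|_Z(G),\qquad G:=\sum(a_q-1)q\ge0 .$$
Since $\mathcal M$ is globally generated, the first assertion follows.

Choose $G'\in|\mathcal M|_Z|$ supported at smooth points and disjoint from $G$. Inside $H^0(\mathcal O_Z(G+G'))$, the subspaces $H^0(\mathcal O_Z(G))$ and $H^0(\mathcal O_Z(G'))$ meet in the constants. Thus $h^0(G)+h^0(G')\le p_a(Z)+1$. Now add the Riemann–Roch identity $h^0(G')-h^0(G)=\deg G'+1-p_a(Z)$. ∎

Let $\Gamma$ be a connected subgraph of $\mathrm{Sk}$ which contains every active edge at each of its vertices. Put $Y_\Gamma:=\bigcup_{v\in\Gamma}Y_v$. Then $H\cap Y_\Gamma$ is a union of pieces.

A section of $\mathcal M|_{Y_\Gamma}$ vanishing on these pieces is a constant multiple of $s$ on each component, and the constants agree by connectedness. Hence the image $W$ of $\Lambda$ in $H^0(Y_\Gamma,\mathcal M)$ satisfies
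$$\dim W\le1+\sum_{Z\subset Y_\Gamma}\Big(\tfrac12\deg_Z\mathcal M+1\Big).\tag{3.1}$$

### 3.2. Enlarging a lattice

Fix $\Lambda$ and a connected subgraph $\Gamma_{-1}$ of the triangulation given by some model; a single vertex is allowed. We construct increasing lattices $\Lambda_c$, for rational $c\ge0$, with $\Lambda_0=\Lambda$. Write $u_c:=u_{\Lambda_c}$ and put $c_0:=0$.

Given $\Lambda_{c_j}$, choose a model dominating the previous ones on which it generates a line bundle. Let $\Gamma_j$ be the smallest subgraph which contains $\Gamma_{j-1}$ and every active edge at each of its own vertices. For $c\ge c_j$, consider
$$\Lambda_c:=\{s\in t^{-(c-c_j)}\Lambda_{c_j}\ :\ \log|s|\le u_{c_j}\text{ on }\Gamma_j\}.$$

Its elements reduce to rational sections on the surfaces $Y_v$, $v\in\Gamma_j$. Let $W_c$ be the space of these tuples, and let $W^v_c$ be its projection to $Y_v$. Diagonalizing the two lattices being intersected shows that $\dim W_c$ is an increasing right-continuous step function, eventually equal to $N$, and that
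$$\tfrac d{dc}\deg\Lambda_c=N-\dim W_c .\tag{3.2}$$

We use this definition up to the first jump $c_{j+1}$, and then repeat. Since $\dim W_c$ increases at each step, after finitely many steps it equals $N$, and $\Lambda_c$ becomes constant.

By construction $u_0\le u_c\le u_0+c$, and $u_c=u_{c_j}$ on $\Gamma_j$ for $c\ge c_j$. Induction on $j$ gives
$$\Lambda_c=\{s\in t^{-c}\Lambda:\log|s|\le u_{c_j}\text{ on }\Gamma_j\}\qquad(c_j\le c\le c_{j+1}).\tag{3.3}$$
In particular, $\Lambda_c=t^{-c}\Lambda\cap\Lambda_T$ for $c\le T$.

For $c_j\le c<c_{j+1}$ we have $W_c=W_{c_j}$. The *pieces at time $c$* are the pieces of $\Lambda_{c_j}$ contained in $Y_{\Gamma_j}$.

An active edge of $\Gamma_j$ stays active, after subdivision, at later times: the same two sections still have a nonconstant ratio on its double curves. Thus every vertex of $\Gamma_j$ is joined to $\Gamma_{-1}$ by active edges, and every piece passes through a vertex on $\Gamma_{-1}$. This gives the following.

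**Lemma 3.2.1.** *If at time $c$ all edges on $\Gamma_{-1}$ are active and some vertex on it is big, then there is exactly one piece at time $c$.*

### 3.3. The change of the Chow functional

Fix a rational $T>0$. Let $v\in\Gamma_j$ and $c_j\le c<\min(c_{j+1},T)$, and suppose that $W^v_T$ defines a generically finite map.

Regard $W^v_c\subset W^v_T$ as spaces of rational functions. On a smooth birational model of $Y_v$, they generate nef divisors $M^v_c\le M^v_T$. Let $F^v_c$ be the reduced support of $M_T^v-M_c^v$. For a piece $Z$ at time $c$, set
$$n_T(Z):=\sum_v (Z\cap Y_v)\cdot F^v_c\ \in\mathbb Z_{\ge0},$$
where the sum is over these vertices.

**Lemma 3.3.1.** *Let $Y$ be a smooth projective surface and let $T$ be a positive integer. Let $W_0\subset\dots\subset W_T\subset\mathbb C(Y)$ be finite-dimensional spaces generating divisors $M_i$, and let $F_i$ be the reduced support of $M_T-M_i$. Let $\mathcal N$ be the divisor generated by $\sum_i\tau^iW_i$ on a resolution of $Y\times\mathbb P^1_\tau$. Then*
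$$\mathcal N^3\ge\sum_{i<T}(3M_i^2+2M_i\cdot F_i),$$
*where terms with $W_i=0$ are omitted.*

*Proof.* For nef divisors $\mathcal P\le\mathcal P'$, all contributions to
$$\mathcal P'^3-\mathcal P^3=(\mathcal P'-\mathcal P)(\mathcal P^2+\mathcal P\mathcal P'+\mathcal P'^2)$$
are nonnegative. We enlarge $\sum_{i\le j}\tau^iW_i$ in two steps.

First add $\tau^{j+1}W_j$. The difference of the divisors contains the strict transform of $Y\times\{\infty\}$, on which both restrict to $M_j$. The cube increases by at least $3M_j^2$.

Next add $\tau^{j+1}W_{j+1}$. The difference contains the strict transform of $G\times\mathbb P^1$ for each component $G$ of $M_{j+1}-M_j$. Let $i_0\le j$ be the first index at which the coefficient of $G$ equals its coefficient in $M_j$.

The restriction of the smaller system to $G\times\mathbb P^1$ contains $\tau^iW_i|_G$ and $\tau^{i+1}W_i|_G$ for $i_0\le i\le j$. By the argument of the first step in dimension two, its self-intersection is at least $2\sum_{i=i_0}^jM_i\cdot G$.

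Summing over $j$ counts each pair $(i,G)$ with $G\subset F_i$ exactly once. ∎

**Theorem 3.3.2.** *With $Z$ running over the pieces at time $c$, we have*
$$\mathrm{Ch}(\Lambda_T)-\mathrm{Ch}(\Lambda)\le2\big(E(u_T)-E(u_0)\big)+\int_0^T\Big(\sum_Z\big(1-\tfrac13n_T(Z)\big)-1\Big)dc .$$

*Proof.* After base change and rescaling the valuation, we may assume that $T$ and all jumps are integers. Choose a basis $e_i$ of $\Lambda_T$ such that $t^{\lambda_i}e_i$ is a basis of $\Lambda$, with integers $0\le\lambda_i\le T$.

Normalize $\|R_X\|_{\Lambda_T}=1$. The reduction of $R_X$ is the product of the Chow forms $R_Y$ of the components $Y$ of a model for $\Lambda_T$, pushed forward to $\mathbb P^{N-1}$. Only components with $M_T^2>0$ occur.

On such a component, let $W_c$ be spanned by the reductions of the $e_i$ with $\lambda_i\le c$. For $Y=Y_v$ with $v\in\Gamma_j$ and $c\ge c_j$, this is $W_c^v$, by (3.3).

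Evaluate $R_Y$ on three general members of $\sum_{c\le T}\tau^cW_c$. The result is a polynomial in $\tau$ of degree $3TM_T^2$, with $\mathcal N_Y^3$ nonzero roots. Its order at zero is the least $\lambda$-weight of a monomial of $R_Y$. Since $\sum_YM_T^2=D$, formula (2.1) gives
$$3D\big(E(u_T)-E(u_0)\big)\le3TD-\sum_Y\mathcal N_Y^3 .$$
By Lemma 3.3.1,
$$\frac D2\big(E(u_T)-E(u_0)\big)\le\int_0^T\Big(\frac D2-\sum_Z\big(\tfrac12\deg_Z\mathcal M+\tfrac13n_T(Z)\big)\Big)dc .$$
On the other hand, (3.1) and (3.2) give
$$\deg\Lambda_T-\deg\Lambda\ge\int_0^T\Big(\frac D2+1-\sum_Z\big(\tfrac12\deg_Z\mathcal M+1\big)\Big)dc .$$
Subtract, and use $N=D/2+2$. ∎

The coefficient $1/3$ is exactly what we need: a piece contained in a toric chart will turn out to have $n_T\ge3$.

## 4. Limits of non-Archimedean balanced metrics

In this section, $\phi$ is a cpsh metric on $L$ with $\mathrm{MA}(\phi)$ supported on $\mathrm{Sk}$. We assume that it is toric over a neighborhood of a rational square $B_7$ in a face, where $\varphi$ is smooth with $D^2\varphi>0$. Let $B_i$ be the concentric closed square obtained by scaling by $i/7$.

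### 4.1. Making a metric toric

Suppose that $u=u_\Lambda$ satisfies $|u-k\phi|\le\eta k$, with $\eta$ small and rational. On $B_7$, the function $u$ is convex and piecewise affine with integral slopes. We call its maximal domains of linearity *cells*. Their boundaries form the *tropical curve*, whose vertices we call *corners*.

Strong convexity of $\varphi$ shows that cells have diameter $O(\sqrt\eta)$. We take $\eta$ so small that this is much less than the size of $B_1$.

**Lemma 4.1.1.** *If $u=\log|az^p|$ on a cell meeting $B_5$, then there is a section $\theta$ of $kL$ such that*
$$\log|\theta|\le u\ \text{ on }\mathrm{Sk},\qquad\log|\theta|\le u+2\eta k\ \text{ on }X^{\rm na},\qquad\log|\theta-az^p|<u\ \text{ on }B_6 .$$

*Proof.* We have $\log|az^p|\le u$ on $B_6$. Strong convexity and the bound $u\ge k\varphi\circ r-\eta k$ give $\log|az^p|<u$ on the preimage of a neighborhood of $\partial B_6$.

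Hence $\max(u,\log|az^p|)$ on $r^{-1}(B_6)$ glues with $u$ outside. By (P4), the result is the metric of a nef line bundle $\mathcal P$ on a model $\mathcal Y$. It equals $u$ on $\mathrm{Sk}$.

Choose $\mathcal Y$ to dominate a toroidal modification adapted to $B_6$. The reduction of $az^p$ vanishes over $\partial B_6$, so it extends by zero to a section of $\mathcal P$ on the special fiber. Multiply it by the canonical section of $\mathcal O(A)$. By Kawamata–Viehweg vanishing, $H^1(\mathcal Y,K_{\mathcal Y}+\mathcal P)=0$, so the product lifts to $\theta\in H^0(\mathcal Y,A+\mathcal P)$.

The first and third inequalities hold at the relevant vertices of $\mathrm{Sk}$, where $a_v=0$, and then on faces by convexity. Finally, (P2) gives $\log|\theta|\le k\phi+\eta k\le u+2\eta k$. ∎

**Proposition 4.1.2.** *For $\eta$ small, there is a lattice $\Lambda^*$ whose metric is $u\circ r$ over $B_1$ and which satisfies*
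$$u\le u_{\Lambda^*}\le u+8\eta k,\qquad\mathrm{Ch}(\Lambda^*)\le\mathrm{Ch}(\Lambda)+20\eta k .$$

*Proof.* We may assume that $\Lambda$ is saturated. Let $\Gamma_{-1}$ be the union of the boundaries of the cells meeting $B_1$; it is connected. Apply §3.2, and put $T:=8\eta k$ and $\Lambda^*:=\Lambda_T$.

By (3.3), the sections of Lemma 4.1.1 belong to $\Lambda_c$ for $c\ge2\eta k$. They show that $u_T\ge u\circ r$ over $B_1$. The reverse inequality follows by convexity from $u_T=u$ on $\Gamma_{-1}$. These sections also make all edges on $\Gamma_{-1}$ active and its corners big. By Lemma 3.2.1, there is only one piece at times $c\ge2\eta k$.

We claim that at each earlier time, at most three pieces have $n_T\le2$. Theorem 3.3.2 then bounds the change of $\mathrm{Ch}$ by $2T+2\cdot2\eta k=20\eta k$.

To prove the claim, fix $c=c_j<2\eta k$. From now on, cells and corners are those of $u_c$, which satisfies $|u_c-k\phi|\le3\eta k$.

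For a vertex $v\in\Gamma_j\cap B_5$, rescale the coordinates so that $\mathbb C(Y_v)=\mathbb C(z_1,z_2)$. Then $W^v_c$ consists of Laurent polynomials with exponents in the polygon $P_v:=\partial u_c(v)$. Lemma 4.1.1, applied to $u_c$, and (3.3) show that
$$W^v_T\text{ contains the monomials at the vertices of }P_v.\tag{4.1}$$

*Step 1. A piece $Z$ passing only through vertices in $B_5$ has $n_T(Z)\ge3$.*

On each component of $Z$, call a point a *puncture* if $(\operatorname{ord}z_1,\operatorname{ord}z_2)\ne0$ there. These vectors sum to zero on each component. Each puncture lies on a curve $G\subset Y_v$ along which the coordinates have the same orders.

The poles of $d\log z_1\wedge d\log z_2$ on $Y_v$ are precisely the double curves corresponding to edges of $\mathrm{Sk}$. Thus $G$ is a toric divisor exactly when the puncture is a node of $Z$. In that case, its vector is minus the primitive direction of the edge. Call the other punctures *ends*.

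At an end, $G$ is contracted to a point on every complete toric surface, while $M^v_c\cdot G>0$. The polygon $P_v$ must be two-dimensional, since otherwise $W_c^v$ would define a morphism on a toric surface.

The monomials at the vertices of $P_v$ generate a toric divisor $M'$ with $M^v_c\le M'\le M^v_T$ and $M'\cdot G=0$. If $G$ were not a component of $M'-M_c^v$, we would have $M'\cdot G\ge M^v_c\cdot G>0$. Hence $G\subset F^v_c$, and $n_T(Z)$ is at least the number of ends.

Suppose that there are at most two ends. Their vectors sum to zero, so a primitive $m\in\mathbb Z^2$ annihilates them. Consider a component of $Z$ on which $\langle m,v\rangle$ is maximal. Its edge directions pair nonpositively with $m$, and these pairings sum to zero. Hence they all vanish.

By connectedness, $z^m$ has no zero or pole on any component of $Z$. Every component is therefore a compactified translate of a one-dimensional subtorus, with two punctures of opposite directions. It follows that $Z$ is a chain of rational curves. This contradicts $p_a(Z)\ge1$.

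*Step 2. At most three of the remaining pieces have $n_T\le2$.*

Call a corner $v\in\Gamma_j\cap B_5$ *complete* if $M^v_c=M^v_T$. At a complete corner, all edges of the tropical curve are active near $v$, by (4.1). They are then active along their whole length, because initial forms do not change along an open edge.

If $Z$ passes through an incomplete corner, then $M_c^v\not\equiv0$, and $M^v_T$ is nef and big. The Hodge index theorem gives $M_c^v\cdot(M^v_T-M^v_c)>0$. So this corner contributes at least one to $n_T(Z)$.

For $i=2,3,4$, let $\Theta_i$ be the union of the boundaries of the cells meeting $\partial B_i$. These are disjoint connected graphs. A remaining piece runs along the tropical curve from $\Gamma_{-1}$ to the outside of $B_5$, so it passes through a corner of each $\Theta_i$.

If $n_T(Z)\le2$, then for some $i$ it passes through no incomplete corner of $\Theta_i$. It then passes through every corner of $\Theta_i$, and all of them are complete, hence big. For each $i$, at most one piece has this property. This proves the claim. ∎

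### 4.2. Variation within a Delaunay chamber

By Selling's reduction (see [CS92]), for each positive definite form $q$ on $\mathbb Z^2$ there is a basis $e_1,e_2$ such that, with $e_0:=-e_1-e_2$, we have $q(e_i,e_j)\le0$ for $i\ne j$. If $q$ is not rectangular, all three inequalities are strict.

In that case, the edges in the directions $e_i$ form the Delaunay triangulation $\mathcal T$ of $q$. The affine function which agrees with $q$ at the vertices of a triangle is strictly below $q$ at all other lattice points. The same holds for all forms near $q$.

**Proposition 4.2.1.** *Suppose that $D^2\varphi$ is not rectangular at the center $x_0$ of $B_1$, and that $u_{\Lambda_k}/k\to\phi$ uniformly. There is $\gamma>0$ with the following property. For each small $\tau>0$ and all large $k$, there are a lattice $\Lambda'_k$ and a cpsh metric $\tilde u_k\ge u_{\Lambda'_k}$ with*
$$NE(\tilde u_k)-\deg\Lambda'_k\le\mathrm{Ch}(\Lambda_k)-\gamma\tau k .$$
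*If $\phi=\phi^{\rm NACY}$, then also $\limsup_kJ(\tilde u_k/k)\le C\tau^2$, with $C$ independent of $\tau$.*

*Proof.* By Proposition 4.1.2, at cost $o(k)$ we may assume that $u:=u_{\Lambda_k}$ is toric over $B_1$. Let $f_k$ and $f$ be the Legendre transforms of $u/k$ and $\varphi$, taken over $B_1$. Then $f_k\to f$ uniformly, and
$$\log|a_p(s)|\le-kf_k(p/k)\qquad(s\in\Lambda_k,\ p\in\mathbb Z^2).$$

The Hessian of $f$ at $y_0:=\nabla\varphi(x_0)$ is not rectangular. Choose a small closed disc $O$ around $y_0$ on which $D^2f$ has one fixed Delaunay triangulation $\mathcal T$ as above. Let $b:=\max(0,\rho^2-|y-y_0|^2)^3$ have support in the interior of $O$. For small $\delta>0$, put
$$h:=f+\tau(b-\delta),\qquad g_k:=\max(f_k,h).$$
For small $\tau$, the function $h$ is convex, and $D^2h$ has Delaunay triangulation $\mathcal T$ on $O$. The functions $g_k$ converge uniformly to $g:=f+\tau(b-\delta)_+$. For large $k$, we have $g_k=f_k$ on $\{b\le2\delta/3\}$ and $g_k=h$ on $\{b\ge3\delta/2\}$.

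Define
$$\Lambda'_k:=\{s\in\Lambda_k:\log|a_p(s)|\le-kg_k(p/k)\text{ for all }p\}.$$
Only finitely many of these conditions are new. We strengthen them slightly to make the bounds rational, changing the degree by less than $1$.

Let $\tilde u_k$ be the toric metric $\max_p(\langle p,x\rangle-kg_k(p/k))$ over $B_1$. It equals $u$ near the boundary, and we extend it by $u$. It is cpsh by (P4), and it dominates $u_{\Lambda_k'}$.

Let $\hat g_k$ be the Legendre transform of $\tilde u_k/k$, and let $I$ denote affine interpolation on $\frac1k\mathcal T$. Then $f_k\le g_k\le\hat g_k\le Ig_k$. Every vertex of $\mathcal T$ lies in six triangles, so
$$\deg\Lambda_k-\deg\Lambda_k'\le1+k\sum_p(g_k-f_k)(p/k)=1+k^3\int(Ig_k-If_k).$$
By (2.2), $N(E(u)-E(\tilde u_k))=(1+4/D)\,k^3\int(\hat g_k-f_k)$. Consequently
$$NE(\tilde u_k)-\deg\Lambda'_k-\mathrm{Ch}(\Lambda_k)\le1-\frac{4k}{(L^2)}\int(g_k-f_k)+k^3\int\big[(Ig_k-\hat g_k)-(If_k-f_k)\big].\tag{4.2}$$

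We estimate the last integrand on three regions.

- On $\{b\le\delta/2\}$, we have $Ig_k=If_k$, so it is nonpositive.
- On $\{b\ge2\delta\}$, we have $\hat g_k=Ig_k$, so it is again nonpositive. To see this, let $\ell$ interpolate $g_k=h$ on a triangle. For a fixed large $R$, Taylor's formula gives $\ell\le g_k$ at the lattice points within distance $R/k$ of a vertex, and $\ell<g_k$ on the circle of that radius. Convexity gives $\ell\le g_k$ outside the circle.
- On the annulus in between, it is at most $Ig_k-g_k$. On a triangle, this is bounded by a constant times the mass of the Laplacian $\Delta g_k$ on a concentric disc of radius $C/k$. Thus $k^2$ times the integral over the annulus has upper limit at most $C\,\Delta g(\{\delta/3\le b\le3\delta\})$. This tends to zero with $\delta$, because the area of the annulus and $|\nabla b|$ on $\{b=\delta\}$ both do.

Choosing $\delta$ small in terms of $\tau$ in (4.2) proves the first assertion, with $\gamma:=\int b\,/(L^2)$.

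Now let $\phi=\phi^{\rm NACY}$. The metrics $\tilde u_k/k$ converge uniformly to the metric $\phi_\tau$ which is $g^*\circ r$ over $B_1$ and $\phi$ elsewhere. Strong convexity of $f$ near $O$ and the Lipschitz bound for $b$ give
$$g^*\le\varphi-\tau(b-\delta)_+\circ\nabla\varphi+C\tau^2 .$$
The map $\nabla\varphi$ sends $\mu$ to $2\,dy/(L^2)$. By (2.2), the terms linear in $\tau$ in $J(\phi_\tau)$ cancel, so $J(\phi_\tau)\le C\tau^2$. ∎

**Theorem 4.2.2.** *Theorem B, Theorem C(2), and the inequality in Theorem A hold.*

*Proof.* Being non-rectangular is an open condition on quadratic forms. If Theorem B failed, we could therefore choose $B_7$ as in Proposition 4.2.1. We would obtain $\mathrm{Ch}(\Lambda'_k)<\mathrm{Ch}(\Lambda_k)$ for minimizing lattices $\Lambda_k$, which is impossible.

Now take $\phi=\phi^{\rm NACY}$. Suppose that $D^2\varphi$ is rectangular at every point of a component of $U$. By Baire's theorem and analyticity, $\partial_1\partial_2\varphi=0$ on that component in one integral basis. Since $\det D^2\varphi$ is constant, $D^2\varphi$ is constant there. So if $(X,L)$ is not rectangular, Proposition 4.2.1 applies at some point of $U$.

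Suppose that an asymptotically $(\varepsilon_k)$-balanced sequence converges uniformly to $\phi^{\rm NACY}$ along a subsequence on which $N\varepsilon_k\le\Theta$. Then
$$F_{\varepsilon_k}(\Lambda_k')\le F_{\varepsilon_k}(\Lambda_k)-\gamma\tau k+C\Theta\tau^2k+o(k).$$
For small $\tau$, this contradicts Definition 2.2.2. This proves Theorem C(2). The case $\varepsilon_k=0$ excludes every uniformly convergent subsequence of NA balanced metrics, with any normalization, and so gives Theorem A. ∎

## 5. Application to the Calabi–Yau metric

We now use Theorem 3.3.2 globally, to bound $\mathrm{Ch}$ from below.

### 5.1. The Chow functional of a minimal model

After base change, $X$ is obtained at a point $o$ from a semistable projective family $\mathcal X\to B$ over a projective curve. We may assume that $L$ has an ample $\mathbb Q$-extension $\mathcal L$. Choose very ample extensions $\mathcal L_k$ of $kL$ with $\mathcal L_k-k\mathcal L$ in a finite set.

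By [Kul77, PP81], we may also assume that, near $o$, the family $\mathcal X$ dominates a base change of a Kulikov model. Let $\Omega_0$ be the bundle on $\mathcal X$ which is the pullback of the relative logarithmic cotangent bundle of that model near $o$, and is the one of $\mathcal X$ elsewhere. Its determinant $K_0$ is trivial over a neighborhood of $o$.

A model $\mathcal Y$ over $\mathbb C[[t^{1/m}]]$ dominating $\mathcal X$ extends to a family $\pi$ over a degree $m$ cover of $B$, totally ramified over $o$ and étale over the other singular fibers. Write $\Omega$ for its relative logarithmic cotangent bundle, so that $\det\Omega=K_0+A$. Write $\Sigma$ for the sum of its double curves.

Let $\mathcal M$ be a nef extension of $kL$ on $\mathcal Y$, continued by $\mathcal L_k$ away from $o$. Let $u_{\mathcal M}$ be its metric, and let $\Lambda^{\rm ad}$ be the lattice spanned by $H^0(\mathcal Y,A+\mathcal M)$.

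Up to constants depending only on $k$, we have $E(u_{\mathcal M})=\mathcal M^3/(3Dm)$ and $\deg\Lambda^{\rm ad}=\frac1m\deg\pi_*(K_0+A+\mathcal M)$. Apply Kawamata–Viehweg vanishing and Grothendieck–Riemann–Roch. The term $\frac1{4m}K_0\mathcal M^2=\frac14K_0\mathcal L_k^2$ is independent of $\mathcal Y$ and $\mathcal M$. We may therefore normalize $\deg$, once for each $k$, so that
$$NE(u_{\mathcal M})-\deg\Lambda^{\rm ad}=\frac1m\Big[\frac{2\mathcal M^3}{3D}-\frac{A\mathcal M^2}4-\frac{\big((K_0+A)^2+c_2(\Omega)+\Sigma\big)\mathcal M}{12}\Big]+O(1).\tag{5.1}$$

**Lemma 5.1.1.** *For every $\eta>0$ and all large $k$, there is a lattice $\Lambda_k^\eta$ with $|u_{\Lambda_k^\eta}-k\phi^{\rm NACY}|\le\eta k$ and $\mathrm{Ch}(\Lambda^\eta_k)\le C_\eta k$.*

*Proof.* Approximate $\phi^{\rm NACY}$ within $\eta/2$ by a Fubini–Study metric of some level $k_0$, and take a general section $s$ of the corresponding lattice.

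For small $\epsilon>0$, the stable model of $(X,\epsilon\operatorname{div}s)$ has $\mathbb Q$-trivial canonical class, and its ample boundary contains no log canonical center of the special fiber [KX20]. The associated metric $\psi$ on $L$ equals $\frac1{k_0}\log|s|$ on $\mathrm{Sk}$, and $\mathrm{MA}(\psi)$ is supported on $\mathrm{Sk}$. By (P2), $|\psi-\phi^{\rm NACY}|\le\eta/2$.

On a fixed model $\mathcal Y$, a multiple of $\psi$ is given by a globally generated line bundle $\mathcal P$ with $A\mathcal P^2=0$. For every large $k$, take an extension $\mathcal M=q\mathcal P+\mathcal Q$ of $kL$, with $\mathcal Q$ in a fixed finite set of globally generated line bundles. Then $A\mathcal M^2=O(k)$, so (5.1) is $O(k)$.

Moreover $u_{\mathcal M}\le u_{\Lambda^{\rm ad}}\le u_{\mathcal M+A}$, and so
$$N\big(E(u_{\Lambda^{\rm ad}})-E(u_{\mathcal M})\big)\le\frac{N}{Dm}A\mathcal M^2=O(k).$$
Take $\Lambda_k^\eta:=\Lambda^{\rm ad}$. ∎

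**Lemma 5.1.2.** *If the construction of §3.2 terminates with a lattice $\Lambda^*$ and exactly one piece $Z$, then $\mathrm{Ch}(\Lambda^*)\ge-Ck$.*

*Proof.* By (3.1) and Lemma 3.1.2, and since $\dim W=N$, we have $\deg_Z\mathcal M=D$ and $p_a(Z)=N-1$. The rest of $H$ therefore consists of rational trees of $\mathcal M$-degree zero, each attached to $Z$ at one point. In particular, $A\mathcal M^2=0$ and $\mathrm{MA}(u_{\mathcal M})$ is supported on $\mathrm{Sk}$.

By (P1) and (P2), after rescaling $\Lambda^*$ we have $|u_{\mathcal M}-k\phi^{\rm NACY}|\le Ck$. Thus $\mathcal M-\mathcal L_k$ has coefficients $O(km)$. It follows that $\mathcal M^3=O(k^3m)$.

It also follows that $\alpha\cdot\mathcal M=O(km)$ when $\alpha$ is $c_2(\Omega_0)$ or a product of two fixed divisors on $\mathcal X$. Indeed, such a class is a difference of classes that are nonnegative on every surface.

Since $\Lambda^*\subset\Lambda^{\rm ad}$, formula (5.1) reduces the lemma to
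$$\big(A^2+\Sigma_o+c_2(\Omega)-c_2(\Omega_0)\big)\cdot\mathcal M\le Ckm,\tag{5.2}$$
where $\Sigma_o$ is the part of $\Sigma$ over $o$.

Adding fibers to $\mathcal M$ does not change the left side. We may therefore compute it on a smooth general surface $S\in|\mathcal M|$, whose fiber over $o$ is $H$. Let $\sigma:S\to S'$ contract the rational trees. Then $S'$ is smooth, and adjunction gives $G:=A|_S=K_{S/S'}$.

The number $-G^2$ is the number of contracted curves. So $(A^2+\Sigma_o)\mathcal M$ is the number of nodes of $Z$. At each of these nodes, the pullback of some component $X_i$ of $\mathcal X_o$ has different coefficients on the two branches. Since $-X_i^2\cdot\mathcal M$ is the sum of the squares of these differences over all nodes of $H$, the number of nodes of $Z$ is at most $-\sum_iX_i^2\cdot\mathcal M=O(km)$.

Near the trees, $\mathcal M|_S$ is trivial, and the conormal sequence reads
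$$0\to\mathcal O_S\to\Omega|_S\to\mathcal O_S(G)\to0 .$$
Let $\Omega'\subset\Omega|_S$ be the preimage of $\mathcal O_S\subset\mathcal O_S(G)$. As $R^1\sigma_*\mathcal O_S=0$, it is trivial near the trees. Hence $\Omega'=\sigma^*\mathcal F$ for a bundle $\mathcal F$, and $c_2(\Omega')=c_2(\Omega|_S)$.

The bundle $\Omega_0|_S$ agrees with $\Omega'$ outside the trees and has the same determinant. Therefore $\mathcal F$ is the double dual of $\sigma_*(\Omega_0|_S)$, and $\chi(\Omega_0|_S)\le\chi(\mathcal F)=\chi(\Omega')$. Riemann–Roch gives $c_2(\Omega')\le c_2(\Omega_0|_S)$. This proves (5.2). ∎

### 5.2. A lower bound and convergence

**Proposition 5.2.1.** *If $J(u_\Lambda/k)\le1$, then $\mathrm{Ch}(\Lambda)\ge-Ck$.*

*Proof.* Fix a rational point $v$ in an open two-dimensional face. Normalize $u:=u_\Lambda$ so that $|u-k\phi^{\rm NACY}|(v)\le1$. By (P1) and the hypothesis, $E(u)\ge-Ck$.

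We first make $v$ big at cost $O(k)$, using Okounkov bodies of a filtration as in [BC11]. Consider sections $s$ of $jkL$ with $\log|s|\le j(u+c)$ everywhere and $\log|s|(v)=ju(v)$. Let $S_j(c)$ be the set of lexicographically leading exponents of their reductions at $v$, and let $\Delta(c)$ be the closure of $\bigcup_jS_j(c)/j$.

These convex sets lie in a ball of radius $Ck$, and they are increasing and concave in $c$. For $c>0$, the semigroup of exponents generates $\mathbb Z^3$: any section, suitably scaled, becomes admissible after multiplication by a high power of a general element of $\Lambda$. Hence $\#S_j(c)/j^2\to\operatorname{area}\Delta(c)$.

By (P1)–(P3),
$$\int_0^\infty\big(D/2-\operatorname{area}\Delta(c)\big)\,dc\le Ck^3.$$
So $\operatorname{area}\Delta(C_1k)\ge D/4$ for some constant $C_1$. This body therefore has width at least $k/C$ in every direction.

Put $\Lambda^c:=\{s\in t^{-c}\Lambda:\log|s|(v)\le u(v)\}$, and let $w(c)$ be the dimension of its reduction at $v$. Its colength in $t^{-c}\Lambda$ is $\int_0^cw$. The unit ball of $ju_{\Lambda^c}$ has colength at least $j\int_0^c\#S_j$ in that of $j(u+c)$. By (P3),
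$$\mathrm{Ch}(\Lambda^c)-\mathrm{Ch}(\Lambda)\le\int_0^c\big(w(c')-\operatorname{area}\Delta(c')\big)\,dc'.\tag{5.3}$$

Let $c_*$ be the first time at which $v$ is big. For $c<c_*$, the $w(c)$ leading exponents are collinear. Thus $w(c)\le Ck$, and $\Delta(c)$ contains a segment of length at least $w(c)-1$.

Take the convex combination of this segment with $\Delta(c+C_1k)$, giving weight $R/(C_1k)$ to the latter. For a sufficiently large constant $R$, we obtain
$$\operatorname{area}\Delta(c+R)\ge w(c)-1 .$$
The integrand in (5.3) is also negative for $C_1k\le c'<c_*$. Hence $\mathrm{Ch}(\Lambda^{c_*})\le\mathrm{Ch}(\Lambda)+Ck$.

Now apply §3.2 to $\Lambda^{c_*}$ with $\Gamma_{-1}=\{v\}$, until it terminates with a lattice $\Lambda^*$. By Lemma 3.2.1, there is always exactly one piece. The metric only increases, and its value at $v$ is fixed. By (P1) and (P2), its energy increases by at most $Ck$. Theorem 3.3.2 gives $\mathrm{Ch}(\Lambda^*)\le\mathrm{Ch}(\Lambda)+Ck$, and Lemma 5.1.2 concludes the proof. ∎

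**Theorem 5.2.2.** *If $k^2\varepsilon_k\to\infty$, then every asymptotically $(\varepsilon_k)$-balanced sequence converges to $\phi^{\rm NACY}$ in energy, and some such sequence converges uniformly.*

*Proof.* Put $\theta_k:=N\varepsilon_k\to\infty$, so that
$$F_{\varepsilon_k}(\Lambda)=\mathrm{Ch}(\Lambda)+\theta_kk\,J(u_\Lambda/k).$$
Fix $0<\eta<1/10$. For large $k$, Lemma 5.1.1 gives $J(u_{\Lambda_k^\eta}/k)\le2\eta$ and $F_{\varepsilon_k}(\Lambda^\eta_k)\le3\eta\theta_kk$.

Let $\Lambda$ be any lattice with $F_{\varepsilon_k}(\Lambda)\le4\eta\theta_kk$. By convexity, this bound holds along the segment from $\Lambda^\eta_k$ to $\Lambda$ in the building. At each rational point of the segment where $J(u/k)\le1$, Proposition 5.2.1 gives
$$J(u/k)\le4\eta+C/\theta_k\le5\eta .$$
By continuity, this holds on the whole segment. Hence $J(u_\Lambda/k)\le5\eta$ and $F_{\varepsilon_k}(\Lambda)\ge-Ck$.

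This applies to all late terms of an asymptotically balanced sequence, which proves convergence in energy. It also shows that $\inf F_{\varepsilon_k}\ge-Ck$.

Finally, let $\eta_k\to0$ sufficiently slowly. Then $F_{\varepsilon_k}(\Lambda_k^{\eta_k})\le3\eta_k\theta_kk$. So these lattices are asymptotically balanced, and their metrics converge uniformly to $\phi^{\rm NACY}$. ∎

For a minimal model, the term of order $k$ in (5.1) involves only the energy and the second Chern class. This suggests the following question, which we leave open.

**Question 5.2.3.** Do the NA balanced metrics of a maximally degenerate K3 surface converge to the metric of a polarized minimal model minimizing this term?
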